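# Nonlinear thermodynamical consistency of the Dual Phase Lag heat conduction equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dual phase lag equation is studied without linearization, with the gradient of the reciprocal temperature as driving force. For all positive relaxation times, in any dimension and for arbitrarily large smooth data, the first order equation has a global classical solution in an insulated body. The absolute temperature stays bounded away from zero and converges to equilibrium uniformly and exponentially. Existence and positivity hold at every Taylor order, and the strict form of the second law implies global convergence to equilibrium. At second order the sharp threshold of global stability is determined.

## 1. Introduction

Heat pulse experiments on heterogeneous materials are often described by a conduction law with two relaxation times, called the Jeffreys type or Dual Phase Lag (DPL) equation [1–3]. Kovács and Ván [1] derived it from the entropy inequality with one internal variable. In vector form, together with the energy balance, their equation reads

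$$\rho c_v\,\partial_tT+\nabla\cdot q=0,\qquad \tau_q\partial_tq+q=\Lambda(\nabla\beta+\tau_T\partial_t\nabla\beta),\qquad \beta=\frac1T .\tag{1}$$

Here $T$ is the absolute temperature, $q$ is the heat flux, and $\rho c_v$ and $\Lambda$ are positive constants. They concluded that the second law only requires nonnegative relaxation times, and that the linearized equation is then asymptotically stable.

This conclusion presupposes that solutions exist and that $T$ stays positive, since otherwise the entropy is undefined. The linearized equation does produce negative temperatures [4]. Whether (1) does so was left open in [1].

The surrounding literature mostly concerns constitutive restrictions and linear stability. Fabrizio and Lazzari [5] and Chiriţă, Ciarletta and Tibullo [6] found the thermodynamic restrictions on higher Taylor orders, and Quintanilla and Racke [7] studied linear stability. Giorgi, Morro and Zullo [8] constructed free energies for rate equations, and Somogyfoki and Ván [9] classified the internal variable models. Ván and Somogyfoki [10] showed that the strict thermodynamic inequalities imply linear stability in an extended theory, and named the passage to nonlinear stability as an open problem.

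Nonlinear results exist for neighbouring models. Bonetti, Colli, Fabrizio and Gilardi [11] obtained global weak solutions with positive temperature for an entropy balance with memory, whose flux is linear in $\nabla T$. In one dimension, (1) is the Lagrangian form of an isothermal viscous gas with friction, and large solutions of closely related systems are known [12, 13]. This analogy is confined to one dimension and first order.

In this paper we first write the DPL equations of all orders with internal variables and state the results. Then we prove positivity of the temperature, convergence to equilibrium, and uniform exponential decay, all without smallness assumptions. Finally we return to the objections against the DPL model and determine the stability threshold at second order.

## 2. Dual phase lag equations of arbitrary order

Let $P_n(x)=\sum_{j=0}^n x^j/j!$. Expanding both lags to order $n$ gives

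$$P_n(\tau_q\partial_t)\,q=\Lambda P_n(\tau_T\partial_t)\nabla\beta,\qquad \tau_q,\tau_T>0 .\tag{2}$$

We treat the larger class of laws with $N$ vectorial internal variables,

$$q=a\nabla\beta+\sum_jc_j\xi_j,\qquad \partial_t\xi_i=\sum_jA_{ij}\xi_j+b_i\nabla\beta,\tag{3}$$

where $a>0$, $b,c\in\mathbb R^N$ and $A\in\mathbb R^{N\times N}$ are constant. We write

$$K(\Gamma)=a+c\cdot(\Gamma-A)^{-1}b,\qquad B=A-bc^{\mathsf T}/a .$$

To bring (2) to this form, put $a=\Lambda(\tau_T/\tau_q)^n$ and divide:

$$\Lambda\frac{P_n(\tau_T\Gamma)}{P_n(\tau_q\Gamma)}=a+\frac{b_1\Gamma^{n-1}+\dots+b_n}{\Gamma^n+\kappa_1\Gamma^{n-1}+\dots+\kappa_n}.$$

Then (2) is equivalent to $q=a\nabla\beta+\xi_1$ together with $\partial_t\xi_i=-\kappa_i\xi_1+\xi_{i+1}+b_i\nabla\beta$ for $1\le i\le n$, where $\xi_{n+1}=0$. The displayed function is $K(\Gamma)$. In particular, the law in (1) becomes

$$q=a\nabla\beta+\xi,\qquad \tau_q\partial_t\xi+\xi=(\Lambda-a)\nabla\beta,\qquad a=\Lambda\tau_T/\tau_q .\tag{4}$$

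The body is a bounded, connected, smooth domain $\Omega\subset\mathbb R^d$ with normal $\nu$. It is insulated, so $q\cdot\nu=0$ on $\partial\Omega$. For some $\alpha\in(0,1)$ the initial data satisfy

$$0<T_0\in C^{2+\alpha}(\overline\Omega),\qquad \xi_j(0)\in C^{1+\alpha}(\overline\Omega),\qquad \partial_\nu T_0=\xi_j(0)\cdot\nu=0\ \text{ on }\partial\Omega .$$

A *classical solution* has $T>0$ and $T\in C^{2+\alpha,1+\alpha/2}$ on compact time intervals. A bar denotes the spatial mean, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. The mean temperature $\bar T$ is conserved. In all calculations we choose units with $\rho c_v=\bar T=1$, which preserves the form of (3).

## 3. Formulation based on non-equilibrium thermodynamics

*Second law.* Take the entropy flux $\beta q$ and the entropy density

$$s=\log T-\tfrac12\sum_{i,j}M_{ij}\,\xi_i\cdot\xi_j ,$$

with $M$ symmetric. Let $\xi^k\in\mathbb R^N$ collect the $k$-th Cartesian components of the $\xi_j$. The entropy production is

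$$\sigma=\sum_kQ(\partial_k\beta,\xi^k),\qquad Q(g,y)=g(ag+c\cdot y)-y\cdot M(Ay+bg).\tag{5}$$

We call (3) *strictly dissipative* if $M$ can be chosen so that both $M$ and $Q$ are positive definite.

Setting $g=0$ and $g=-c\cdot y/a$ in (5), Lyapunov's theorem shows that $A$ and $B$ are then Hurwitz, that is, their eigenvalues have negative real parts. Setting $g=1$, $y=-A^{-1}b$ gives $K(0)>0$. We write $\Lambda=K(0)$ in general.

Conversely, suppose that $A$ is Hurwitz and

$$\operatorname{Re}K(i\omega)>0\quad\text{for all }\omega\in\mathbb R\cup\{\infty\}.\tag{6}$$

The strict Kalman–Yakubovich–Popov lemma [14], which needs no controllability assumption, gives a symmetric $M$ for which $Q$ is positive definite. Setting $g=0$ shows that $M$ is positive definite too.

For the DPL equations this reproduces known restrictions.

1. At first order all $\tau_q,\tau_T>0$ are allowed [1, 8]. Indeed, $M=\tau_q/(\Lambda+a)$ gives $\sigma=(|q|^2+a\Lambda|\nabla\beta|^2)/(\Lambda+a)$.
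2. At second order $\operatorname{Re}K(i\omega)$ has the sign of $1-\frac12(\tau_T-\tau_q)^2\omega^2+\frac14\tau_T^2\tau_q^2\omega^4$. Hence (6) means $2-\sqrt3<\tau_T/\tau_q<2+\sqrt3$ [5].
3. The polynomial $P_n$ is Hurwitz only for $n\le4$ [6]. For $n=3,4$, condition (6) holds on an interval of ratios around $\tau_T/\tau_q=1$, where $K\equiv\Lambda$.

*Results.* The constants $C$ below may depend on the initial data.

**Theorem 1.** *For every law (3), in every dimension, there is a unique classical solution for all $t\ge0$, and*
$$C^{-1}e^{-Ct}\le T(x,t)\le Ce^{Ct}.$$
*In particular, this holds for (2) with any $n$ and any $\tau_q,\tau_T>0$.*

**Theorem 2.** *If (3) is strictly dissipative, then in every dimension*
$$\|T-\bar T\|_1+\|1/T-1/\bar T\|_{H^1}+\|q\|_2=o(t^{-1/2})\qquad(t\to\infty).$$
*The total entropy increases to its equilibrium value, with deficit $o(1/t)$.*

**Theorem 3.** *Consider either (a) the first order equation (1) with any $\tau_q,\tau_T>0$ in any dimension, or (b) any strictly dissipative law (3) in dimension $d\le2$. Then $T$ stays between two positive constants for all time, and*
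$$\|T-\bar T\|_\infty+\|q\|_\infty\le Ce^{-\gamma t},$$
*where $\gamma>0$ depends only on $\Omega$, $\bar T$ and the material constants.*

*Potentials.* On $\partial\Omega$, insulation makes the vector $y=(\xi_j\cdot\nu)_j$ solve $\partial_ty=By$. Hence $y=0$ and $\partial_\nu T=0$. Conversely, $\partial_\nu T=0$ gives $\partial_ty=Ay$, and therefore $q\cdot\nu=0$.

Put $v=1-\beta$. Let $w_j(0)\in C^{2+\alpha}$ solve the Neumann problem $\Delta w_j(0)=-\nabla\cdot\xi_j(0)$, and define $w=(w_j)$ and $z$ by

$$\partial_tw=Aw+bv,\qquad z=av+c\cdot w .\tag{7}$$

The fields $\zeta_j=\xi_j+\nabla w_j$ solve $\partial_t\zeta=A\zeta$, so they remain divergence free. Since $q=-\nabla z+\sum c_j\zeta_j$, the problem is equivalent to (7) together with

$$\partial_tT=\Delta z,\qquad \partial_\nu T=0 .\tag{8}$$

Let $Z(0)$ solve the Neumann problem $\Delta Z(0)=T_0-1$, and put $Z=Z(0)+\int_0^tz$. Then

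$$\partial_tZ=z,\qquad \Delta Z=T-1 .$$

The functions $v,w,z,Z$ are $C^{2,1}$ up to the boundary and have zero normal derivative. Let $\mathcal L=\partial_t-a\beta^2\Delta$. From $\partial_tv=\beta^2\Delta z$ and $\beta^2(T-1)=v-v^2$ we obtain the two identities on which the pointwise estimates rest:

$$\mathcal Lz=c\cdot Aw+(c\cdot b)\,v,\qquad \mathcal LZ=av^2+c\cdot w .\tag{9}$$

We use the maximum principle in the following form. If $U$ is $C^{2,1}$ up to the boundary and $\partial_\nu U=0$, then $m(t)=\min U(\cdot,t)$ is locally Lipschitz. For almost every $t$, at any minimum point, $m'=\partial_tU$ and $\Delta U\ge0$. This includes boundary points, because the whole gradient vanishes there. The analogous statement holds for maxima.

## 4. Positivity of the temperature

We prove Theorem 1. The upper and lower bounds come from two different forms of the system.

*Removal of the memory from the leading term.* This step is a version of MacCamy's transformation [15]. The vector $h=\Delta w$ satisfies $\partial_th=Ah+b\Delta v=Bh+b\,\partial_tT/a$. With $p=h-bT/a$ the system becomes

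$$\partial_tT=a\nabla\cdot(T^{-2}\nabla T)+f,\qquad f=c\cdot(p+bT/a),\qquad \partial_tp=B(p+bT/a),\tag{10}$$

where $p(0)\in C^\alpha$. Conversely, given a solution of (10), define $w$ by (7). Then $\Delta w$ and $p+bT/a$ both solve $\partial_th=Ah+b\Delta v$ with the same initial value, so (8) holds.

*Local solution.* Express $p$ through $T$ by Duhamel's formula, and write the first equation as

$$\partial_tv=a\beta^2\Delta v+\beta^2f .\tag{11}$$

Take $\hat v$ with $\hat v(0)=v(0)$ in a small ball of $C^{\alpha,\alpha/2}(\overline\Omega\times[0,t_0])$ around $v(0)$. Evaluate $\beta$ and $f$ at $\hat v$, and solve the linear Neumann problem (11).

By the Schauder estimates [16], the map $\hat v\mapsto v$ is bounded and Lipschitz into $C^{2+\alpha,1+\alpha/2}$, uniformly for $t_0\le1$. On functions vanishing at $t=0$, the embedding of this space into $C^{\alpha,\alpha/2}$ has norm $O(t_0^{1-\alpha/2})$. So the map is a contraction of the ball for small $t_0$. This gives a unique solution, which continues as long as $\|T\|_{C^{2+\alpha}}$, $\|\beta\|_\infty$ and $\|p\|_{C^\alpha}$ stay bounded.

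*Upper bound.* A maximum point of $T$ is a maximum point of $v$. There $\partial_tT\le f\le C(T+|p|)$. Also $|\partial_tp|\le C(T+|p|)$ everywhere. Gronwall's inequality gives $\|T\|_\infty+\|p\|_\infty\le Ce^{Ct}$.

*Lower bound.* Since $v=(z-c\cdot w)/a$, equations (7) and (9) give

$$|\mathcal Lz|+|\partial_tw|\le C(|z|+|w|).$$

The maximum principle does not depend on the size of the coefficient $a\beta^2$ in $\mathcal L$. Applied to $\max z$ and $\min z$, it yields

$$\|z(t)\|_\infty+\|w(t)\|_\infty\le C+C\int_0^t(\|z\|_\infty+\|w\|_\infty).$$

Hence $\|v\|_\infty\le Ce^{Ct}$, and so $1/T=1-v\le Ce^{Ct}$.

*Continuation.* Suppose that $T$ lies between positive constants on $[0,t_*)$, where either $t_*<\infty$ or $B$ is Hurwitz. Duhamel's formula bounds $p$. Thus (10) is a uniformly parabolic equation in divergence form with bounded source.

The De Giorgi–Nash estimate for the conormal problem [16] bounds $T$ in $C^{\alpha',\alpha'/2}$ for some $\alpha'\in(0,\alpha]$, and Duhamel's formula transfers this bound to $p$. Schauder estimates for (11), on time intervals of length at most one, then bound $v$ in $C^{2+\alpha',1+\alpha'/2}$. Repeating the last two steps with exponent $\alpha$ gives

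$$\sup_{t<t_*}\big(\|T(t)\|_{C^{2+\alpha}}+\|p(t)\|_{C^\alpha}\big)<\infty .\tag{12}$$

Together with the two bounds above, this excludes a finite maximal existence time. ∎

## 5. Approach to equilibrium

We prove Theorem 2. Put

$$\Phi(T)=T-1-\log T,\qquad D=\int_\Omega\frac{(T-1)^2}{T},\qquad G=\|\nabla v\|_2^2+\|\nabla w\|_2^2 .$$

We have $\Phi'=v$. The inequalities $1-1/T\le\log T\le2(\sqrt T-1)$ give

$$(\sqrt T-1)^2\le\Phi(T)\le(T-1)^2/T .\tag{13}$$

*Three balances.* The function $Y=Z-c\cdot A^{-1}w$ satisfies $\partial_tY=\Lambda v$. Define

$$E_1=\int_\Omega\Big(\Phi(T)+\tfrac12\sum_k\partial_kw\cdot M\partial_kw\Big),\qquad E_2=\tfrac12\|\nabla Y\|_2^2,\qquad E_3=\tfrac12\|\nabla z\|_2^2 .$$

Integrating by parts and using $v(T-1)=(T-1)^2/T$, we get

$$\begin{aligned}
E_1'&=-\int_\Omega\sum_kQ(\partial_kv,\partial_kw),\\
E_2'&=-\Lambda D-\Lambda\int_\Omega\nabla v\cdot\nabla(c\cdot A^{-1}w),\\
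E_3'&=-a\|\beta\,\partial_tT\|_2^2+\int_\Omega\nabla z\cdot\nabla\big(c\cdot(Aw+bv)\big).
\end{aligned}\tag{14}$$

Strict dissipativity gives $E_1'\le-\delta_0G$ with $\delta_0>0$, so $G$ is integrable in time. The last terms of the other two balances are bounded by $CG$. Since $E_2,E_3\ge0$, it follows that

$$\int_0^\infty\big(G+D+\|\beta\,\partial_tT\|_2^2\big)\,dt<\infty .\tag{15}$$

*Decay.* For small $\epsilon_0>0$ the functional $X=E_1+\epsilon_0E_3$ is nonincreasing. By (13), $X\le D+CG$, so $X$ is integrable. Therefore

$$tX(t)\le2\int_{t/2}^tX\longrightarrow0 .\tag{16}$$

It remains to compare $X$ with the norms in the theorem. From (7) we have $G\le CX$. From (13) and $\bar T=1$,

$$\|T-1\|_1\le\|\sqrt T-1\|_2\,\|\sqrt T+1\|_2\le C\sqrt X .$$

Once $X$ is small, the set $S=\{\frac12\le T\le2\}$ has at least half the measure of $\Omega$. On $S$ we have $v^2\le C\Phi(T)$. Poincaré's inequality then gives

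$$|\bar v|\,|S|^{1/2}\le\|v-\bar v\|_2+\|v\|_{L^2(S)}\le C\sqrt X .$$

Thus, for small $X$,

$$\|T-1\|_1+\|v\|_{H^1}+\|q\|_2\le C\big(\sqrt X+\|\zeta\|_2\big),\tag{17}$$

and $\zeta$ decays exponentially because $A$ is Hurwitz. Finally, the total entropy is nondecreasing by (5), its equilibrium value is zero, and $0\le-\int s\le C(X+\|\zeta\|_2^2)$. ∎

## 6. Uniform convergence

For $d\ge2$, Theorem 2 still allows very hot or very cold spots of small volume. We exclude them by means of the potential $Z$. Throughout this section the law is strictly dissipative.

Conservation of energy gives $\int v=-D$. By (15), $\bar v$ is integrable in time, and by (7) so are $\bar w$ and $\bar z$. We fix the free additive constant in $Z$ so that $\bar Z\to0$.

Theorem 2 and (7) give $\|w\|_2+\|z\|_2\to0$. The inverse Neumann Laplacian is bounded on mean-zero functions in $L^1$, so also $\|Z\|_1\to0$.

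**Lemma 1.** *If $\|Z\|_\infty\to0$, then the conclusions of Theorem 3 hold.*

The idea that a small potential has controlled second derivatives is familiar from Savin's small perturbation theorem [17]. Here it follows directly from (9).

*Proof.* The function $W=w-bZ/a$ solves $\partial_tW=BW+BbZ/a$, and $B$ is Hurwitz. Hence $\|w\|_\infty\to0$.

Fix $\varepsilon>0$ and choose $R$ with $Ra\varepsilon\ge|c\cdot b|+1$. For $U=\pm z+RZ$, the identities (9) give, uniformly in $x$,

$$U=\pm av+o(1),\qquad \mathcal LU=Rav^2\pm(c\cdot b)v+o(1).$$

For large $t$, wherever $U\le-2a\varepsilon$ we have $|v|\ge\varepsilon$, and hence $\mathcal LU\ge\varepsilon/2$. So $\min U$ rises with speed at least $\varepsilon/2$ while it is below $-2a\varepsilon$. Therefore $\liminf\min U\ge-2a\varepsilon$. The two signs together give $\limsup\|v\|_\infty\le2\varepsilon$.

Thus $T\to1$ uniformly. With Theorem 1, $T$ lies between positive constants for all time.

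Once $\frac12\le T\le2$, we have $\|\nabla Z\|_2^2\le C\|T-1\|_2^2\le CD$, so $E_2\le C(D+G)$. For small $\epsilon_1>0$, the functional $E=E_1+\epsilon_1(E_2+E_3)$ then satisfies $E'\le-\gamma_0E$ by (14). Here $\gamma_0>0$ depends only on $\Omega$ and the coefficients. So $\|v\|_2$ decays exponentially.

By (12), $v$ is bounded in $C^2$ for all time. The interpolation inequality

$$\|v\|_{C^1}\le C\|v\|_{C^2}^{(d+2)/(d+4)}\|v\|_2^{2/(d+4)}$$

gives exponential decay in $C^1$. Since $A$ is Hurwitz, (3) transfers this decay to $\xi_j$ and $q$ in the supremum norm. ∎

*Proof of Theorem 3(b).* Split $T-1=f_1+f_2$, where $f_2=(T-1)\mathbf 1_{\{T>2\}}$. Since $f_1^2+f_2\le C\Phi(T)$, we have $\|f_1\|_2^2+\|f_2\|_1\le CX$.

For $d\le2$ the Neumann Green function is bounded by $C(1+|\log|x-y||)$. Apply the Cauchy–Schwarz inequality to $f_1$, and split the integral of $f_2$ at $|x-y|=\varrho<1$. This gives

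$$\|Z-\bar Z\|_\infty\le C\sqrt X+C(1+|\log\varrho|)X+C\varrho^{1/2}\|T\|_\infty .$$

By Theorem 1, $\|T\|_\infty\le Ce^{C_0t}$. With $\varrho=e^{-2(C_0+1)t}$ the right side is at most $C(\sqrt X+(1+t)X+e^{-t})$. This tends to zero by (16), and Lemma 1 applies. ∎

In higher dimensions the Green function is too singular for this argument. We use a barrier adapted to the small set where the solution is far from equilibrium.

**Lemma 2.** *Let $U$ be $C^{2,1}$ up to the boundary, with $\partial_\nu U=0$. Assume:*

1. *$\|U(t)\|_1+\int_t^{t+1}\|\partial_tU\|_1\to0$ as $t\to\infty$.*
2. *There are $\mu,\delta>0$ such that, for large $t$, $\partial_tU\ge\delta$ at every point where $U\le0$ and $\Delta U\ge\mu$.*

*Then $\liminf_{t\to\infty}\min U(\cdot,t)\ge0$.*

*Proof.* Fix $0<\varepsilon<\delta/4$. By the first assumption, $\int_\Omega\max_{[t,t+1]}|U|\,dx\to0$. Hence the compact set

$$F_t=\Big\{x\in\overline\Omega:\ \min_{[t,t+1]}U(x,\cdot)\le-\varepsilon\Big\}$$

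has measure tending to zero. Choose a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $F_t$, and $\int\chi\le|F_t|+1/t$. Let $\varphi$ be the mean-zero solution of

$$-\Delta\varphi=2\mu(\chi-\bar\chi),\qquad\partial_\nu\varphi=0 .$$

Elliptic estimates give $\|\varphi\|_\infty\le C\|\chi\|_{d+1}\to0$. So for large $t$ we have $|\varphi|\le\varepsilon$ everywhere and $-\Delta\varphi\ge\mu$ on $F_t$.

On $[t,t+1]$ let $m=\min_x(U+\varphi)$. Whenever $m\le-2\varepsilon$, a minimum point has $U\le-\varepsilon$, so it lies in $F_t$. There $\Delta U\ge-\Delta\varphi\ge\mu$, and the second assumption gives $m'\ge\delta$ for almost all such times. Thus $m(t+1)\ge\min\{-2\varepsilon,\ m(t)+\delta\}$.

For $u(t)=\min U(\cdot,t)$ this implies

$$u(t+1)\ge\min\{-3\varepsilon,\ u(t)+\delta/2\}$$

for all large $t$. By iteration, $u\ge-3\varepsilon$ eventually. ∎

*Proof of Theorem 3(a).* By (4), now $z=av+w$ and $\tau_q\partial_tw+w=(\Lambda-a)v$. Using $a\tau_q=\Lambda\tau_T$, we obtain

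$$\tau_q\partial_tz+z=\Lambda(1-\beta+\tau_T\beta^2\Delta z),\qquad \tau_T\partial_tw+w=(1-a/\Lambda)z .\tag{18}$$

The first assumption of Lemma 2 holds for $\pm Z$, because $\|Z\|_1+\|z\|_1\to0$. It holds for $z$ by (15), since

$$\|\partial_tz\|_1\le a\|\beta\|_2\|\beta\,\partial_tT\|_2+\|\partial_tw\|_1,$$

where $\|\beta\|_2$ is bounded and $\|\partial_tw\|_1\to0$. We apply the lemma three times.

*Lower bound for $z$.* Where $z\le0$ and $\Delta z\ge1/(2\tau_T)$, equation (18) gives

$$\tau_q\partial_tz\ge\Lambda(1-\beta+\beta^2/2)\ge\Lambda/2 .$$

Hence $\liminf\min z\ge0$.

*Lower bound for $Z$.* If $\Lambda\ge a$, the previous step and the second equation of (18) give $\liminf\min w\ge0$. If $\Lambda<a$, then $v<1$ gives $\tau_q\partial_tw+w\ge\Lambda-a$, so $\liminf\min w\ge\Lambda-a$. In both cases, with $\ell=\min(a,\Lambda)$,

$$\partial_tZ=a-a\beta+w\ge\ell-a\beta-o(1).$$

Where $\Delta Z=T-1\ge2a/\ell$, we have $a\beta\le\ell/2$, and so $\partial_tZ\ge\ell/4$ for large $t$. Hence $\liminf\min Z\ge0$.

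*Upper bound for $Z$.* Since $\Delta(-Z)=1-T<1$, the second assumption is vacuous for $-Z$ with $\mu=1$. Hence $\limsup\max Z\le0$.

Therefore $\|Z\|_\infty\to0$, and Lemma 1 completes the proof. ∎

## 7. Criticism of DPL revisited

*Negative temperatures.* For the law (1) these are an artefact of linearization. Start the linearized equation with $T_0=\bar T$ and a flux $q_0$ with $\nabla\cdot q_0\not\equiv0$. The perturbation $T-\bar T$ has zero mean and does not vanish identically, so it is negative somewhere. A large multiple of $q_0$ then makes $T$ itself negative. For the same data, Theorem 3 keeps the solution of (1) above a positive constant. This answers the question of [1] for the DPL equation.

*Mathematical question.* The ordering $\tau_T\ge\tau_q$, discussed in [1] as a condition for exponential stability, is not needed at first order, even for the nonlinear equation with large data.

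*Second law.* At second order, strict dissipativity requires $2-\sqrt3<\tau_T/\tau_q<2+\sqrt3$. Only the lower endpoint matters for global stability.

**Theorem 4.** *Let $n=2$ in (2), and put $r=\tau_T/\tau_q$. If $r>2-\sqrt3$, then for every body and all initial data*
$$\|T-\bar T\|_1+\|1/T-1/\bar T\|_{H^1}+\|q\|_2\to0 .$$
*If $r<2-\sqrt3$, then equilibrium is linearly unstable in a suitable dilation of any body.*

*Proof.* Theorem 2 covers $2-\sqrt3<r\le1$. For $r>1$ we use a multiplier in the manner of Popov's stability criterion [18]. Replacing $c$ by $c+\theta A^{-\mathsf T}c$ changes $K$ and $Q$ into

$$K_\theta(\Gamma)=K(\Gamma)+\theta\,\frac{K(\Gamma)-\Lambda}{\Gamma},\qquad Q_\theta(g,y)=Q(g,y)+\theta g\,c\cdot A^{-1}y .$$

We have $\operatorname{Re}K_\theta(i\omega)=\operatorname{Re}K(i\omega)+\theta\operatorname{Im}K(i\omega)/\omega$, where

$$\frac{\operatorname{Im}K(i\omega)}{\omega}=\frac{\Lambda(\tau_T-\tau_q)(1+\tau_q\tau_T\omega^2/2)}{|P_2(i\tau_q\omega)|^2}>0,$$

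including the limit $\omega=0$. Moreover, $\operatorname{Re}K(i\omega)\to a>0$ at infinity. Hence $K_\theta$ satisfies (6) for large $\theta>0$. Since $A$ is Hurwitz, some positive definite $M$ makes $Q_\theta$ positive definite. With this $M$, the identities (14) give

$$\Big(E_1+\frac\theta\Lambda E_2\Big)'=-\int_\Omega\sum_kQ_\theta(\partial_kv,\partial_kw)-\theta D .$$

So $G$ and $D$ are integrable. The functional $X=E_1+E_3$ is then integrable and satisfies $X'\le CG$. It therefore has a limit, which must be zero, and (17) gives the convergence.

The instability is a Routh–Hurwitz computation of the kind made in [7]. Take $\tau_q=1$, and let $k$ be $\Lambda$ times a positive Neumann eigenvalue of $-\Delta$. The corresponding mode has the characteristic equation

$$\Gamma P_2(\Gamma)+kP_2(r\Gamma)=0 .$$

This cubic has positive coefficients. It has roots with positive real part when

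$$r^3k^2-(1-2r-r^2)k+2<0 .$$

The discriminant of this quadratic in $k$ is $(r^2+1)(r^2-4r+1)$. For $r<2-\sqrt3$, both the discriminant and $1-2r-r^2$ are positive. So the inequality holds on an interval of positive $k$, and a dilation of $\Omega$ moves an eigenvalue into that interval. ∎

## 8. Summary

The thermodynamic DPL equations were analyzed in an insulated body, without linearization and for smooth data of any size.

- At every Taylor order and in every dimension, classical solutions are global and the absolute temperature stays positive.
- A strictly concave entropy with positive definite production implies convergence to equilibrium, for any number of vectorial internal variables in (3).
- The convergence is uniform and exponential at first order in every dimension, and for every strictly dissipative law in one and two dimensions.
- At second order, the threshold of global stability is $\tau_T/\tau_q=2-\sqrt3$.

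Uniform convergence for higher orders in dimension $d\ge3$ is not proved here, and neither is the threshold case of Theorem 4. If exactly one relaxation time vanishes, or the two lags are expanded to different orders, the equation changes type and lies outside the class (3). These cases and the Guyer–Krumhansl equation need a separate analysis.
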